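\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The image and the fibers of the Betti map of the Pell--Abel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barroero, Capuano and Zannier used the polynomial Pell equation to prove that the Betti map of the section $[\infty^+-\infty^-]$ of the Jacobians of the curves $y^2=D(t)$, $\deg D=2d$, is generically submersive. We study this map globally, on the universal covering of the space of polynomials. We determine its image for every $d\ge2$, and for $d\ge5$ we determine exactly which fibers are connected. All non-empty fibers are, except those over two explicit families of rational points of denominator at most $2d+1$, which have infinitely many components. As a consequence we obtain the braid monodromy group of every non-exceptional component of the Pellian locus.
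\end{abstract}

\maketitle

\section{Introduction}

The Betti map of a section of an abelian scheme records the real coordinates of the section with respect to a basis of periods. Its rational values are the torsion values of the section, which has made it a standard tool in diophantine geometry. The general results about it are local and concern its rank, see \cite{ACZ,Gao}. In this paper we treat two global questions for the section attached to the polynomial Pell equation: which values the Betti map takes, and which of its fibers are connected.

Let $S$ be the space of monic squarefree complex polynomials of degree $2d\ge4$. Its fundamental group is the braid group on $2d$ strands, and we denote by $\tilde S$ its universal covering. For $D\in S$, the smooth projective model of $y^2=D(t)$ has genus $d-1$ and two points $\infty^\pm$ at infinity. Writing a logarithm of $[\infty^+-\infty^-]$ as a real combination of periods, we get the Betti map
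\[
\tilde\beta:\tilde S\longrightarrow\R^{2(d-1)}.
\]
Its value is rational, with least common denominator $n$, precisely when the \emph{Pell--Abel equation} $A^2-DB^2=1$ has a solution in polynomials with $B\ne0$ and the least possible degree of $A$ is $n$. One then says that $D$ is \emph{Pellian}, and a solution of least degree is called \emph{primitive}.

Barroero, Capuano and Zannier \cite[Theorem 1.1]{BCZ} proved, as a new approach to a special case of \cite{ACZ}, that $\tilde\beta$ is submersive on a dense open set. They also showed that its image contains some point of each denominator $n\ge d$. Bogatyr\"ev and Gendron went further. The computation in \cite[Section 3]{BG} shows that $\tilde\beta$ is submersive everywhere, and their main result classifies the components of the Pellian locus. We shall use the following part of it.

\begin{theorem}[{\cite[Theorem 1.2]{BG}}]\label{BG}
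Fix $n$ and $a+b=2d$. Consider the Pellian $D\in S$ whose primitive solution has degree $n$, with $A$ taking one of the values $\pm1$ at $a$ roots of $D$ and the other value at $b$ roots. If there are any, they form a connected set.
\end{theorem}

This describes the fibers of $\tilde\beta$ over rational points modulo the braid group. It leaves open whether these fibers are themselves connected, and it does not concern the other fibers.

To state our results we use the coordinates of Section \ref{sec:periods}, which identify $\R^{2(d-1)}$ with
\[
\A=\{x\in\R^{2d}:(x_2-x_1)+(x_4-x_3)+\dots+(x_{2d}-x_{2d-1})=1\}\,/\,\R(1,\dots,1).
\]
A point $\chi=[x]$ is \emph{rational} if all $x_j-x_1$ are rational, and \emph{irrational} otherwise. The \emph{denominator} $n$ of a rational point is the least common denominator of the $x_j-x_1$. The parity of $n(x_j-x_1)$ divides the indices into two classes, and the pair $(a,b)$ of their cardinalities, with $a\ge b$, is the \emph{type} of $\chi$. We have $b\ge1$ and $a\equiv b\equiv n\pmod2$.

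\begin{theorem}\label{image}
Let $d\ge2$. The image of $\tilde\beta$ is the complement in $\A$ of the set of rational points with $n<a$.
\end{theorem}

In particular only a discrete set of values is omitted. That each triple $(n,a,b)$ with $n\ge a$ occurs at some point of the image was shown in \cite{BG}. The following is our main result.

\begin{theorem}\label{main}
Let $d\ge5$ and let $\chi$ be in the image of $\tilde\beta$. If $\chi$ is rational and
\begin{equation}\label{exc}
n=a,\qquad\text{or}\qquad n=a+2\ \text{ and }\ b\le2,
\end{equation}
then $\tilde\beta^{-1}(\chi)$ has infinitely many connected components. In all other cases, and in particular for every irrational $\chi$, the fiber $\tilde\beta^{-1}(\chi)$ is connected.
\end{theorem}

In other words, outside \eqref{exc}, a path of polynomials along which the Betti coordinates come back to their initial value is homotopic, with fixed ends, to a path along which they are constant. Every point of denominator $n\ge2d+2$ has a non-empty connected fiber, and the type $(2d-1,1)$ shows that this bound is optimal. For the Pellian locus we get the following.

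\begin{corollary}\label{mono}
Let $d\ge5$, let $U$ be an irreducible component of the Pellian locus, and let $\chi$ be the value of $\tilde\beta$ at a lift of a base point of $U$. The image of $\pi_1(U)$ in the braid group has infinite index in the stabilizer of $\chi$ if \eqref{exc} holds, and is the whole stabilizer otherwise.
\end{corollary}

The first assertion of Theorem \ref{main} is proved for all $d\ge2$. Our proof of the second needs $d\ge5$, and we make no claim about it for smaller $d$.

Related questions have been studied in other settings. For real hyperelliptic curves, Bogatyrev investigated the image of the period map and its two-dimensional fibers \cite{B03,B16}. For differentials with two simple poles on arbitrary curves, Calsamiglia and Deroin \cite{CD} decided which fibers of the period map are connected, on the covering where only the homology is marked.

Our proof starts from the zero set of the Green function attached to $D$, which is part of the graph used in \cite{B03,BG}. Generically it consists of $d$ disjoint arcs, and in Section \ref{sec:dict} we translate both theorems into statements about such systems of arcs. Theorem \ref{image} is proved in Section \ref{sec:image}. The exceptions \eqref{exc} come from identities among the roots of $D$, found in Section \ref{sec:exc}. In the last two sections we prove connectedness by lowering the peaks of a path, in the spirit of the work of Hatcher--Thurston and Wajnryb on cut systems \cite{HT,Waj}.

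\section{Betti coordinates as periods}\label{sec:periods}

Let $X$ be the affine curve $y^2=D(t)$, and let $\infty^+$ be the point where $y/t^d\to1$. There is a unique monic $P$ of degree $d-1$ such that
\[
\eta=P(t)\,dt/y
\]
has purely imaginary periods on $X$; see \cite{GK} or \cite[Section 2]{BG}. Put $\chi=\frac1{2\pi i}[\eta]\in H^1(X,\R)$. By Riemann's bilinear relations, the Betti coordinates of $[\infty^+-\infty^-]$ are, up to order and signs, the values of $\chi$ on cycles forming a symplectic basis of the compact curve. These cycles and a loop around $\infty^+$, on which $\chi$ equals $1$, form a basis of $H_1(X,\Z)$. So we may regard $\chi$ as the value of $\tilde\beta$.

We take as base point of $S$ a polynomial with real roots $e_1<\dots<e_{2d}$. A point of $\tilde S$ is a polynomial $D$ with a \emph{marking}, that is, an isotopy class of compactly supported homeomorphisms of $\C$ taking $E=\{e_j\}$ to the roots of $D$. We use the marking to identify all the curves $X$.

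Every class $\chi\in H^1(X,\R)$ is odd under $y\mapsto-y$. Choose an odd closed real form $\omega$ representing $2\chi$. Its primitive $u$ is a multivalued function on $\C$, whose values we call \emph{levels}. Going once around a root $e$ replaces $u$ by $2u(e)-u$. Let $x_j$ be the level of $e_j$ reached from the lower half-plane on the sheet of $\infty^+$. Then $x_{j+1}-x_j$ is the value of $\chi$ on the cycle above $[e_j,e_{j+1}]$, and these cycles form a basis of $H_1(X,\Z)$. This identifies the target of $\tilde\beta$ with $\A$, preserving denominators.

If $\chi$ is rational, the two parity classes of roots do not depend on the paths used to compute levels; we call them \emph{colors}. If moreover $\chi$ comes from $D$, a primitive solution of the Pell--Abel equation is given by
\begin{equation}\label{cosh}
A(t)=\cosh\Big(n\int_{e_1}^t\eta\Big),
\end{equation}
see \cite[Section 2]{BG}. It equals $1$ on one color and $-1$ on the other. Since $\deg A=n$, this forces $n\ge a$.

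The first assertion of the next lemma is known, as we said. We repeat the computation because we need the second.

\begin{lemma}\label{local}
The map $\tilde\beta$ is a submersion and its fibers are complex manifolds. On each fiber $PD$ is squarefree outside a nowhere dense analytic subset. Outside this subset, the integrals of $\eta$ from $e_1$ to the $d-1$ roots of $P$ are part of a system of local coordinates.
\end{lemma}

\begin{proof}
Consider the holomorphic map taking an arbitrary pair $(D,P)$ of monic polynomials to the periods of $P\,dt/y$. Its source has dimension $3d-1$ and its target has dimension $2d-2$. A tangent vector gives
\[
\dot\eta=(2D\dot P-P\dot D)\,dt/2y^3 .
\]
If $P$ and $D$ have $k$ common roots, the vectors with $\dot\eta=0$ form a space of dimension $k$. If $\dot\eta$ has no periods, then $\dot\eta=d(Q/y)$, where $\deg Q\le d$ and $Q$ vanishes at the common roots. So the kernel of the differential has dimension at most $d+1$. Hence it has exactly this dimension and the map is a submersion. Restricting to imaginary periods gives the first assertion.

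If $e$ is a common root, the vector $(\dot D,\dot P)=(2D,P)/(t-e)$ is tangent to the fiber. It moves the root $e$ of $D$ with velocity $-2$, and the sum of the roots of $P$ near $e$ with velocity $-1$. So a common root of constant multiplicity cannot persist on an open set. When $k=0$, every $Q$ of degree at most $d$ occurs. A persistent multiple root of $P$ would be a zero of all the $d(Q/y)$, which is impossible. Finally, the derivative of the integral up to a simple root $z$ of $P$ is $Q(z)/y(z)$, and these $d-1$ linear forms in $Q$ are independent.
\end{proof}

\section{Matchings and flips}\label{sec:flips}

Fix any $\chi\in\A$, with $\omega$ and $u$ as above. For the facts on braids used below see \cite[Chapter 9]{FM}.

\begin{defn}
A \emph{matching} $M$ is a system of $d$ disjoint embedded arcs in $\C$ whose ends are the roots, up to isotopy relative to $E$. A \emph{band} $\tau$ is an embedded path which joins interior points of two distinct arcs, its \emph{feet}, and is otherwise disjoint from $M$. The \emph{flip} $M^\tau$ is the matching obtained by thickening $\tau$ to a thin rectangle and replacing its short sides, which lie on $M$, by its long sides.
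\end{defn}

Flips are reversible, and make the set of matchings into a graph. We write $H_\alpha$ for the half twist about an arc $\alpha$.

\begin{lemma}\label{conn}
If an arc $\delta$ joins ends of two distinct arcs of $M$ and is otherwise disjoint from $M$, then $H_\delta^{\pm1}M$ are flips of $M$. The graph of matchings is connected.
\end{lemma}

\begin{proof}
The two bands which run along $\delta$ and cross it once give $H_\delta^{\pm1}M$. The braid group acts transitively on matchings, and each standard generator either fixes the \emph{standard matching} $\{[e_{2i-1},e_{2i}]\}$ or takes it to a neighbor.
\end{proof}

The covering $X\to\C$ is trivial over $\C\setminus M$, and we view $\omega$ as a form on $\C\setminus M$ by means of the sheet of $\infty^+$. The \emph{length} $\ell$ of an arc, or of a piece of an arc, is the integral of $\omega$ along either of its two sides, run counterclockwise around the arc. Lengths may have any sign, and those of the $d$ arcs add up to $1$. We call $M$ \emph{positive} if all its arcs have positive length. The \emph{positive graph} is the subgraph spanned by the positive matchings.

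Let $\tau$ be a band from $\alpha$ to $\gamma$. Continue a branch of $u$ from $\tau$ along the two sides on which its feet lie. Say that $u$ goes, counterclockwise, from $s$ to $s+\ell(\alpha)$ on the first and from $s'$ to $s'+\ell(\gamma)$ on the second. The closed intervals with these ends are the \emph{intervals} of $\tau$, and the difference $o$ of their midpoints is its \emph{offset}. The two new arcs of $M^\tau$ have lengths $s+\ell(\alpha)-s'$ and $s'+\ell(\gamma)-s$, that is
\begin{equation}\label{new}
\tfrac12\big(\ell(\alpha)+\ell(\gamma)\big)\pm o .
\end{equation}
If the intervals meet, we can slide the feet so that $u$ takes the same value at both, and we then call $\tau$ \emph{horizontal}. After flips along horizontal bands, the length of a new arc is the sum of the lengths of the old pieces of which it is made.

Two disjoint bands $\tau,\tau'$ which do not join the same pair of arcs give a \emph{square} $M,M^\tau,M^{\tau,\tau'},M^{\tau'}$ in the graph. If they touch four distinct arcs, their effects on lengths are independent. Suppose that they share an arc, and let $e$ be the end of this arc which the foot of $\tau'$ separates from the foot of $\tau$. Then
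\begin{equation}\label{square}
\text{the arc through $e$ is the same, with the same length, in $M^{\tau'}$ and in $M^{\tau,\tau'}$.}
\end{equation}

Now fix an arc $\alpha$ of $M$. We call \emph{holes} the other arcs and the point $\infty$, and we let $\ell(\infty)$ be minus the total length. Cutting the sphere along $\alpha$ gives a disc. A \emph{lasso} at $\alpha$ is a closed subdisc which meets the boundary in a segment of one side of $\alpha$, and whose own boundary avoids the holes. Its \emph{content} is the set of holes inside it.

Let $\gamma$ be an arc and $k$ another hole. In a lasso of content $\{\gamma\}$ or $\{\gamma,k\}$, we can modify a band from $\alpha$ to $\gamma$ by $H_\gamma$ and by the twist about the boundary of the lasso. In this way we translate its second interval, and so its offset, by an arbitrary element of
\begin{equation}\label{twist}
\ell(\gamma)\Z,\qquad\text{respectively}\qquad \ell(\gamma)\Z+2\ell(k)\Z .
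\end{equation}

\begin{defn}
A \emph{frame} is a family of sets of holes of one of the forms
\[
\{p\},\{q\};\qquad \{p\},\{k_1,q\},\{q,k_2\};\qquad \{k_1,p\},\{p,k_2\},\{k_2,q\},\{q,k_3\},
\]
where different letters denote different holes. A \emph{lasso of the frame} is a lasso whose content belongs to the family.
\end{defn}

Notice that every set of at most two holes, other than $\{p,q\}$, is disjoint from some member of the frame.

\begin{lemma}\label{lasso}
Let $f$ be a function on a set $\mathcal B$ of isotopy classes of bands starting at $\alpha$. Suppose that every lasso $U$ of some frame contains a band of $\mathcal B$. Suppose also that for all $\tau_1,\tau_2\in\mathcal B$ disjoint from $U$ there is $\tau'\in\mathcal B$ in $U$ with $f(\tau_1)=f(\tau')=f(\tau_2)$. Then $f$ is constant.
\end{lemma}

\begin{proof}
The function $f$ takes a single value on the bands disjoint from $U$, and this value is the same for two disjoint lassos. Every band is disjoint from some lasso of the frame. So it suffices to show that the isotopy classes of these lassos form a connected graph, where disjoint lassos are adjacent. We check this on generators of a group acting on the graph, as in \cite{Put}.

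Join one side of $\alpha$ to all the holes by disjoint paths, in an order in which the pairs of the frame are consecutive. Thickening these paths gives one lasso for each member of the frame, and by inspection these lassos lie in one component $K$. The pure braid group of the holes has the usual generators $A_{ij}$, where $A_{ij}$ is supported away from all the paths except those to $i$ and $j$. If $\{i,j\}\ne\{p,q\}$, then $A_{ij}$ fixes one of our lassos and so preserves $K$.

The half twist $H_\alpha$ also preserves $K$: take two disjoint lassos in $K$, and slide the foot of one around an end of $\alpha$, away from the other. Now $H_\alpha^{\pm2}$ is the product of all the $A_{ij}$, each taken once, in a suitable order. Therefore $A_{pq}$ preserves $K$ too. The group generated by these elements is transitive on the lassos with a given content, so $K$ is the whole graph.
\end{proof}

We shall lower the peaks of a path by the following evident principle.

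\begin{lemma}\label{descent}
Divide the vertices of a graph into \emph{high} and \emph{low} ones. Suppose that to each high vertex $M$ is attached a component $\Phi(M)$ of the subgraph of low vertices. Suppose that all low neighbors of $M$ lie in $\Phi(M)$, and that $\Phi(M)=\Phi(M')$ for adjacent high vertices. Then two low vertices which are joined by a path are joined by a path of low vertices. \qed
\end{lemma}

In a graph whose edges are flips, it is enough to \emph{lower} every edge $M,M^\tau$ with a high end $M$. By this we mean finding a square with $M^{\tau'}\in\Phi(M)$ and $M^{\tau,\tau'}$ low. Indeed, this gives the first hypothesis when $M^\tau$ is low. When $M^\tau$ is high, $M^{\tau,\tau'}$ is one of its low neighbors, and the second hypothesis follows.

\section{Characterization of the components of a fiber}\label{sec:dict}

\begin{proposition}\label{dict}
For $d\ge2$ and $\chi\in\A$, there is a natural bijection between the connected components of $\tilde\beta^{-1}(\chi)$ and those of the positive graph.
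\end{proposition}

\begin{proof}
For a point of the fiber, the function $G=|\re\int_{e_1}^t\eta|$ is single-valued and subharmonic. Its zero set $Z$ is compact and contains the roots. By the maximum principle $Z$ contains no closed curve. If $P$ has no root on $Z$, then $Z$ is a one-dimensional manifold whose boundary is the set of roots, so it is a matching. The length of one of its arcs is the flux of $G/2\pi$ out of that arc, so the matching is positive. Let $C_M$ be the set of points of the fiber where $P$ has no root on $Z$ and $Z=M$.

By Lemma \ref{local} the union of the $C_M$ is dense. The same lemma shows that a general path in the fiber leaves this union only finitely many times, when one simple root of $P$ crosses $Z$. At such a time two distinct arcs touch, and $Z$ changes by a flip. It remains to prove two statements.

\emph{For positive $M$, the set $C_M$ is non-empty and connected.} We may assume that $M$ is standard, with lengths $\ell_i=x_{2i}-x_{2i-1}$. We use lemniscatic domains, as in \cite{Wal}. For distinct $z_1,\dots,z_d\in\C$ put $\zeta=\sum\ell_i\log(w-z_i)$, and let $\rho$ be smaller than all critical values of $\re\zeta$. The domain $\Omega=\{\re\zeta>\rho\}$ is the complement of $d$ disjoint discs, and $v=\im\zeta/\pi$ increases by $2\ell_i$ around the $i$-th one. Let $z=(z_i)$ vary in the universal covering of the space of configurations. Then $\Omega$ is identified with $\C\setminus M$ up to isotopy, and $v$ has a preferred branch on the universal covering of each boundary curve.

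For $\theta\in\R$, glue the $i$-th boundary curve to itself by
\[
v\longmapsto2(x_{2i-1}+\theta)-v\pmod{2\ell_i}.
\]
The result is a copy of $\C$, on which $d\zeta^2$ is a quadratic differential with simple poles at the $2d$ fixed points of the gluing. Its square root has imaginary periods and the right residues at infinity, so it is the form $\eta$ of the polynomial with these roots. We mark this polynomial so that the segment $x_{2i-1}+\theta\le v\le x_{2i}+\theta$ is the lower side of the $i$-th arc. This gives a point of $C_M$, defined up to the action of the universal covering of the affine group. It depends continuously on $(z,\rho,\theta)$, since nearby parameters give quasiconformally close surfaces.

Every point of $C_M$ arises in this way. Indeed, cut the plane along $Z$ and attach a half-infinite cylinder to each boundary curve, isometrically for $|\eta|$. One gets a sphere on which $\eta$ extends as $\sum\ell_i\,dw/(w-z_i)$. Since the set of parameters and the affine group are connected, so is $C_M$.

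\emph{If $M$ and $M^\tau$ are positive, then $C_M$ and $C_{M^\tau}$ lie in the same component.} We may assume that $\tau$ joins the first two arcs through the lower half-plane. By \eqref{new}, the intervals $[x_1,x_2]$ and $[x_3,x_4]$ have a common interior point $s$. Take $z_1,z_2$ very close to each other. Then $\zeta$ has a simple critical point between them, from which two lines of steepest descent run to the first two discs. The function $v$ is constant on these lines. Choose $\theta$ so that its value is $s+\theta$; then the two lines form the band $\tau$.

On the glued surface, $\zeta$ maps a neighborhood of this band two-to-one onto a thin horizontal rectangle which crosses the line $\re\zeta=\rho$. Compose $\zeta$ with a compactly supported isotopy of the rectangle moving the critical value across that line, and pull back the complex structure. This deformation, a Schiffer variation, preserves the periods and changes $Z$ from $M$ to $M^\tau$.
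\end{proof}

\section{Proof of Theorem \ref{image}}\label{sec:image}

We saw after \eqref{cosh} that the condition $n\ge a$ is necessary. By Proposition \ref{dict}, we must find a positive matching in all the remaining cases.

\subsection{The irrational case}\label{sec:imirr}
Put
\[
V(M)=\sum_{\alpha\in M}\big(\ell(\alpha)-1/d\big)^2,\qquad V_0=\frac1{d(d-1)} .
\]
If some length is $\le0$, the others add up to at least $1$, and the Cauchy--Schwarz inequality gives $V\ge V_0$. So $V(M)<V_0$ implies that $M$ is positive.

If all lengths of $M$ are rational, then some band has irrational offset, and its flip has two irrational lengths. If $\ell(\gamma)$ is irrational, we apply \eqref{twist} with $k=\infty$. It shows that any other arc can be joined to $\gamma$ by a band with arbitrarily small offset and with both new lengths irrational. We can thus make all the lengths irrational, and then repeatedly replace the largest and the smallest by numbers arbitrarily close to their mean. Exact averaging would lower $V$ by at least $V/2d$, so we reach $V<V_0$.

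\subsection{The rational case}\label{sec:null}
Here and in Section \ref{sec:rat} we multiply $\omega$ by $n$. Then the total length is $n$, and we may assume that the levels of the roots are integers, whose differences have greatest common divisor $1$. We assume $n\ge a$.

Let $N(M)=\sum|\ell(\alpha)|\ge n$, and let $r(M)$ be the number of \emph{null} arcs, that is, arcs of length $0$. Given $M$, we choose $\omega$ so that $u$ is monotone along each arc and constant near its ends. We also arrange that each integer level strictly between those of the ends is taken along a short segment. We call these segments \emph{sites}, and color them by parity.

A band from a null arc $\nu$ to an arc $\gamma$ is \emph{good} if the level of $\nu$ is interior to the interval of $\gamma$. Equivalently, it can be made horizontal with its foot on a site. The flip along a good band cuts $\gamma$ into two non-null arcs of the same sign, so it preserves $N$ and lowers $r$ by one.

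The function $u$ has no monodromy around $\nu$, so $\chi$ induces a class for the remaining $2d-2$ roots. We say that $M'$ is a \emph{push} of $M$ at $\nu$ if both matchings contain $\nu$, and they become isotopic when $\nu$ and its ends are forgotten. Concretely, we make $\nu$ very short and drag it along a path $\lambda$ which avoids the other roots, but may cross the other arcs. Lengths are not changed. An \emph{absorption} of $\nu$ is a push followed by the flip along a good band from $\nu$. It is given by a path $\lambda$ from $\nu$ to a site, along which $u$ returns to its initial value, and we write $M^\lambda$ for the result. A push or an absorption is \emph{clean} if $\lambda$ crosses no null arc.

If $F$ is the set of roots left after forgetting some null arcs, let $m(F)$ be the greatest common divisor of the differences of their levels.

\begin{lemma}\label{absorb}
Let $\nu$ be one of the forgotten arcs. Suppose that $m(F)=1$, or that the level of $\nu$ is not congruent modulo $m(F)$ to the levels of $F$. Then $\nu$ has an absorption along a path which avoids the other forgotten arcs. In particular every null arc has an absorption, and if $r\ge1$ some null arc has a clean absorption.
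\end{lemma}

\begin{proof}
Under the second hypothesis, any band from $\nu$ to a non-null arc $\gamma$ becomes good after applying a power of $H_\gamma$. If $m(F)=1$, the monodromy of $u$ on $\C\setminus F$ contains all even translations, so it is enough to find a site with the color of $\nu$. A non-null arc with $j$ ends of this color has $(|\ell|-j)/2$ such sites. Their total number is therefore at least $(n-(a-2))/2>0$.

For the last assertions, forget $\nu$ alone, or all the null arcs, and use $m(E)=1$.
\end{proof}

If $N(M)>n$, there are arcs of both signs. By \eqref{twist} we can join two of them by a band whose intervals overlap in a segment, and the flip lowers $N$. If $N(M)=n$ and $r(M)>0$, an absorption lowers $r$. We end with a positive matching, and Theorem \ref{image} is proved. \qed

\section{Fibers with infinitely many components}\label{sec:exc}

Let $\chi$ be a rational point satisfying \eqref{exc}. In this section we call red the $a$ roots of one color and blue the $b$ others. Let $T$ be the Dehn twist about a curve enclosing exactly one blue root $e$ and two red roots. In a suitable marking, $T$ reflects $x_1,x_2,x_3$ in $x_1-x_2+x_3$ and fixes the other $x_j$. Hence $T^2$ acts trivially on $\R^{2d}$ and preserves every fiber of $\tilde\beta$. The first assertion of Theorem \ref{main} is then a consequence of the following.

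\begin{proposition}\label{infinite}
Let $d\ge2$ and $k\ne0$. Then $T^{2k}$ preserves no component of $\tilde\beta^{-1}(\chi)$.
\end{proposition}

\begin{proof}
Otherwise some path in the fiber projects to a loop in $S$ representing $T^{2k}$. Along it we have a continuous family of primitive solutions $A$, equal to $1$ at the red roots. Let $c$ be the leading coefficient of $A$.

We first show that $c$ has winding number $0$. Normalize the primitive of $\eta$ so that $\int\eta-\log t$ has a real limit as $t\to-i\infty$ on the sheet of $\infty^+$, and take $u=\im\int\eta/\pi$. The levels $x_j$ then define a continuous map $\tilde S\to\R^{2d}$ which is invariant under $T^2$. By \eqref{cosh}, the argument of $c$ is $-n\pi x_1$ up to a constant, which proves the claim.

Let $D_+$ be the monic polynomial whose roots are the red ones. If $n=a$, then $A-1=cD_+$ and so $cD_+(e)=-2$. But $D_+(e)$ has winding number $4k$, a contradiction. In the two remaining cases we have $A-1=cD_+(t)(t-p)^2$ for some $p$.

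Suppose $b=1$, and put $t=e+s^2$. Then $A+1=2R(s)^2$, where $R$ is an odd polynomial whose leading coefficient $C$ satisfies $2C^2=c$. From $A-1=2(R-1)(R+1)$ we get
\[
R-1=C\,F(s)(s-q)^2,\qquad F(s)=\prod_{i=1}^a(s-s_i),
\]
with one $s_i$ above each red root. The relations $R(0)=0$ and $R(-q)=-1$ give $F(-q)=F(0)/2$. The relations $R(-s_i)=-1$ read $CF(-s_i)(s_i+q)^2=-2$. Multiplying them we obtain
\[
C^aF(0)^2\prod_iF(-s_i)=4(-2)^a .
\]
Let $s_1,s_2$ correspond to the red roots inside the curve. The braid $T^{2k}$ makes them turn $k$ times about $0$. So $s_i$ and $s_i+s_j$ have winding number $k$ when $i,j\in\{1,2\}$, and the other factors have winding number $0$. The left hand side thus has winding number $8k$, a contradiction.

Suppose $b=2$, so that $n=2d$. Send $e$ to $2$ and the other blue root to $-2$ by an affine substitution, whose linear part has winding number $0$. Put $t=s+1/s$. Now $A+1=2R^2$ for a Laurent polynomial with $R(1/s)=-R(s)$, and
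\[
R-1=C\,s^{-d}F(s)(s-q)^2
\]
with $C$ and $F$ as before. Write $F^*(s)=\prod(1-s_is)$. Comparing the extreme coefficients, and evaluating at $\pm1$, at $1/q$ and at $1/s_i$, we find
\begin{gather*}
F(0)q^2=-1,\qquad C^2F(1)F(-1)(1-q^2)^2=(-1)^d,\\
Cq^{-d}F^*(q)(1-q^2)^2=-2,\qquad Cs_i^{-d}F^*(s_i)(1-qs_i)^2=-2 .
\end{gather*}
Multiply the last relations over $i$ and eliminate $q$ by the first three. It follows that
\[
C^{a+2}F(0)^{-2d}F(1)^2F(-1)^2\prod_iF^*(s_i)
\]
is a non-zero constant. This time $s_1,s_2$ turn $k$ times about $1$. The factors $1-s_i$ and $1-s_is_j$ with $i,j\in\{1,2\}$ have winding number $k$, and the others have winding number $0$. The total is again $8k$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}: irrational values}\label{sec:irr}

Let $d\ge5$ and let $\chi$ be irrational. We must show that the positive graph is connected.

Call $M$ \emph{generic} if $1$ and the lengths of its arcs are pairwise linearly independent over $\Q$. When all the lengths are irrational, we group the arcs into \emph{classes}, two arcs being in the same class if their lengths have rational ratio. We let $\Delta(M)$ be the number of pairs of arcs in the same class.

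Consider the bands from $\alpha$ to $\gamma$ in a lasso of content $\{\gamma,k\}$, where $\ell(\gamma)$ and $\ell(k)$ are independent over $\Q$. By \eqref{twist} they depend on a parameter in $\Z^2$. We call such a band \emph{general} if its parameter avoids a suitable finite set of lines. The offsets of general bands are still dense in $\R$. After a general flip, the two new lengths are irrational and independent of each of the other non-zero lengths. They are also independent of each other, unless $\ell(\alpha)+\ell(\gamma)=0$. Hence a general flip never increases $\Delta$, and it decreases $\Delta$ unless the class of $\alpha$ is contained in $\{\alpha,\gamma\}$.

Start with two positive matchings. The flips of Section \ref{sec:imirr} can be chosen to preserve positivity: for the first one we make the intervals overlap by \eqref{twist}, and the others have small offset. General flips with small offset then bring $\Delta$ to $0$, and lower $V$ while keeping $\Delta=0$. So we may assume that both matchings are generic, with $V\le V_0/2$. They are joined by a path by Lemma \ref{conn}, and we improve this path in three steps, each of which is a repeated application of Lemma \ref{descent}. Whenever we use Lemma \ref{lasso}, $f(\tau)$ is the component of $M^\tau$ in the graph of low vertices.

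\subsection{Removing rational lengths}
Consider the matchings with at most $j$ arcs of rational length, $j\ge1$, and call high those with exactly $j$. Since the total length is $1$, a high vertex has $j=d$ or $j\le d-2$. We write $\equiv$ for congruence modulo $\Q$.

Let $j=d$. Modulo $\Q$, the function $u$ is single-valued on $\C\setminus M$ and takes one value at the ends of each arc. These values are not all equal, so there is an arc $\alpha$ whose value differs from those of two arcs $p,q$. Any band $\tau'$ from $\alpha$ to $p$ or $q$ produces two irrational lengths. By \eqref{square}, every $M^{\tau,\tau'}$ keeps at least one of them and is low. Hence Lemma \ref{lasso}, with the frame $\{p\},\{q\}$, puts all these $M^{\tau'}$ in one component $\Phi(M)$, and every edge can be lowered.

Let $j\le d-2$, and fix an arc $\alpha$ of rational length. If a band ends on an arc $\gamma$ of irrational length, all but finitely many of its images under powers of $H_\gamma$ produce two irrational lengths. Therefore Lemma \ref{lasso} applies to the bands from $\alpha$ which produce two irrational lengths, with a frame consisting of two irrational arcs. This defines $\Phi(M)$.

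Consider an edge $M,M^\tau$. Suppose first that $\tau$ does not touch some irrational arc $\gamma$. Take a band $\tau'$ from $\alpha$ to $\gamma$, twisted as above. Put its foot on a rational arc of $M^\tau$ if possible; if this is impossible, $M^\tau$ is already low. In both cases the edge is lowered.

Otherwise $M$ has exactly two irrational arcs $\gamma,\gamma'$, and $\tau$ joins them. Their lengths are $\equiv\pm v$, and the new lengths are $\equiv\pm w$, with $v,w\not\equiv0$. If $w\equiv\pm v$, then one of $H_\gamma^{\pm1}M^\tau$ has lengths $\equiv\pm2v$. It is adjacent to $M$, and to $M^\tau$ by Lemma \ref{conn}. So we can delete from the graph the edges with $w\equiv\pm v$ without affecting its components.

Assume then $w\not\equiv\pm v$. Take $\tau'$ from $\alpha$ to the side of $\gamma$ which $\tau$ does not touch. One of the two new arcs of $M^{\tau'}$ has irrational length $s$. Slide the foot of $\tau'$ close to the end $e$ of $\gamma$ which lies on this arc. Let $\ell,\ell'$ be the lengths of the arcs through $e$ in $M,M^\tau$. By \eqref{square}, the edge is lowered provided that $s\not\equiv\ell,\ell'$. Sliding the foot around $e$ replaces $s$ by $\ell(\alpha)-s\equiv-s$. As $\ell\not\equiv-\ell'$, one of the two choices works.

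\subsection{Removing rational ratios}
Now all lengths along the path are irrational. Among such matchings, consider those with $\Delta\le j$, where $j\ge1$, and call high those with $\Delta=j$.

For high $M$, take $\alpha$ in a largest class. The arcs are not all in one class, because their lengths add up to $1$. We use the frame
\[
\{k_1,p\},\{p,k_2\},\{k_2,\infty\},\{\infty,k_3\},
\]
with arcs chosen as follows. If the class of $\alpha$ has at least three elements, take $k_1,k_2$ in it and $p$ outside it. If it has two elements, let $k_1$ be the other one, and take $p,k_2$ in different classes among the remaining arcs. The arc $k_3$ is any further one. In each lasso of this frame the two holes have independent lengths. General bands to $p$ for the first two contents, and to $k_2$ or $k_3$ for the last two, decrease $\Delta$. Since general flips never increase $\Delta$, Lemma \ref{lasso} applies to all bands from $\alpha$ with low flip, and defines $\Phi(M)$.

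Consider an edge $M,M^\tau$. If $M^\tau$ is low, we lower it by a general band in a lasso of the frame disjoint from $\tau$. Such a lasso exists because $\tau$ does not touch $\infty$. So all low neighbors of $M$ lie in $\Phi(M)$.

Let $M^\tau$ be high, and call an arc \emph{dependent} if it is not alone in its class. If $\tau$ touches a dependent arc $\kappa$, then some new arc $\kappa'$ is dependent in $M^\tau$. Among the $d-2\ge3$ untouched arcs choose $\gamma$ so that $\{\kappa,\gamma\}$ is not a class of $M$ and $\{\kappa',\gamma\}$ is not a class of $M^\tau$. If $\tau$ touches no dependent arc, let $\kappa=\kappa'$ be any dependent arc of $M$. Among the $d-3\ge2$ other untouched arcs choose $\gamma$ so that $\{\kappa,\gamma\}$ is not a class of $M$; then it is not a class of $M^\tau$ either. In both cases a general band from $\kappa\cap\kappa'$ to $\gamma$, in a lasso of content $\{\gamma,\infty\}$, lowers the edge.

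\subsection{Equalizing the lengths}
Now the path consists of generic matchings. Put $\mu=d^{-1}\sqrt{V_0/2d}$, and note that $\mu^2/4\le V_0/2$. For $L\ge V_0$, consider the generic matchings with $V\le L$, and call high those with $V>L-\mu^2/4$.

The lengths of a high $M$, arranged in increasing order, have a gap of size at least $\mu$. This gap divides the arcs into two groups. Fix $\alpha$ in a group of smallest cardinality, and call \emph{partners} the arcs of the other group. There are at least three partners.

A band of offset $0$ from $\alpha$ to a partner would lower $V$ by at least $\mu^2/2$. By \eqref{square}, two disjoint such bands to different partners would replace three lengths by their pairwise means. This lowers $V$ by a quarter of the sum of their squared differences, which is again at least $\mu^2/2$. So let $\mathcal B$ consist of the bands from $\alpha$ to partners with generic flip and with offset small enough in terms of $M$. Take a frame of the third form in which $p,q$ are partners. Since general bands have dense offsets, Lemma \ref{lasso} applies and defines $\Phi(M)$.

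Consider an edge with $M$ high and $V(M^\tau)\le V(M)$. Choose a partner $\gamma$ not touched by $\tau$, and put $w=(\ell(\alpha)-\ell(\gamma))/2$, so that $|w|\ge\mu/2$. We take a general band $\tau'$ from $\alpha$ to $\gamma$ in a lasso of content $\{\gamma,\infty\}$. Its offset can be arbitrarily small, so we may compute as if it were $0$.

If $\tau$ does not touch $\alpha$, then $V(M^{\tau,\tau'})\le V(M)-2w^2$. If $\tau$ joins $\alpha$ to $\delta$, the new lengths lie between $\ell(\alpha)$ and $\ell(\delta)$. Let $\ell(\alpha)-z$ be the one closer to $\ell(\alpha)$, and put the foot of $\tau'$ on the corresponding arc. Then $V(M)-V(M^\tau)=2z(\ell(\alpha)-\ell(\delta)-z)\ge2z^2$. By \eqref{square}, $\tau'$ replaces the lengths $\ell(\alpha)-z$ and $\ell(\gamma)$ of $M^\tau$ by $\ell(\alpha)-z-w$ and $\ell(\gamma)+w$. Hence
\[
V(M)-V(M^{\tau,\tau'})\ge2(z^2-zw+w^2)\ge\tfrac32w^2>\mu^2/4 .
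\]
In both cases the edge is lowered.

Thus we can decrease $L$ by the fixed amount $\mu^2/4$ as long as $L\ge V_0$, and the ends of the path are always low. We finally get a path with $V<V_0$, which lies in the positive graph. \qed

\section{Proof of Theorem \ref{main}: rational values}\label{sec:rat}

Let $d\ge5$, and let $\chi$ be rational with
\begin{equation}\label{hyp}
n\ge a+2,\qquad\text{and}\qquad n\ge a+4\ \text{ if }\ b\le2 .
\end{equation}
We use the notation of Section \ref{sec:null}, and add all pushes to the graph of matchings as new edges. This does not affect the positive graph. The \emph{height} of a matching is the pair $(N,r)$, ordered lexicographically, except that for $N>n$ we do not distinguish between $r=0$ and $r=1$. The matchings of least height are the positive ones.

By Lemma \ref{conn}, it suffices to verify the hypotheses of Lemma \ref{descent} for each other height. The graph consists of the matchings of at most this height, and those of exactly this height are high. By \eqref{new}, a flip increases $N$ exactly when its intervals are disjoint. So all flips from a high vertex are along horizontal bands. A flip decreases $N$ exactly when the two arcs have opposite signs and the intervals overlap in a segment.

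\subsection{The case of several null arcs}\label{sec:several}
Let $r\ge2$. Take a clean absorption $\lambda_1$ of a null arc $\nu_1$ and any absorption $\lambda_2$ of another null arc $\nu_2$. Drag $\nu_2$ along $\lambda_2$, and then $\nu_1$ along $\lambda_1$, avoiding $\nu_2$. If the two sites coincide, we leave the arcs side by side. The resulting matching $M_0$ has short good bands $\tau_1,\tau_2$ from $\nu_1,\nu_2$.

Clearly $M_0^{\tau_2}$ is a push of $M^{\lambda_2}$. Also $M_0^{\tau_1}$ is a push of $M^{\lambda_1}$ at $\nu_2$, since no root has crossed $\nu_2$ and the two matchings agree when $\nu_2$ is forgotten. Both are adjacent to $M_0^{\tau_1,\tau_2}$, which has the same $N$ and at most $r-1$ null arcs. So $M^{\lambda_1}$ and $M^{\lambda_2}$ lie in the same low component. By Lemma \ref{absorb}, it follows that all clean absorptions of $M$ lie in one component, which we call $\Phi(M)$.

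\emph{Pushes.} We may first delete the pushes between high vertices which are not clean. Indeed, a push is a sequence of crossings. The crossing of $\nu$ over a null arc $\nu'$ takes $M$ to $TM$, where $T$ is a left or right twist about a disc containing $\nu$ and one end $e$ of $\nu'$. Choose a horizontal band $\tau$ from $\nu'$ to a non-null arc, outside this disc. By \eqref{twist} we can arrange that the new arc through $e$ is not null. Then $M,M^\tau,TM^\tau,TM$ is a path in our graph, made of two flips and a clean push.

Let $M'$ be a clean push of $M$ at $\nu$. If $\nu$ has a clean absorption, its result lies in both $\Phi(M)$ and $\Phi(M')$. Otherwise another null arc has a clean absorption $\lambda$, and $M'^\lambda$ is a push of $M^\lambda$ as above.

\emph{Flips.} Let $M'=M^\tau$. If $\tau$ is good then $M'\in\Phi(M)$, so suppose that it is not. If its intervals overlap in a segment, place its feet at a non-integer level. Otherwise place them near the ends of the arcs. In the latter case the flip only exchanges two roots of the same level, because two non-null arcs of the same sign would produce a higher vertex. If $\tau$ touches null arcs, shrink them together with $\tau$ into a very small disc.

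Suppose that some null arc not touched by $\tau$ has a clean absorption $\lambda$. We can choose $\lambda$ to avoid the small disc. Its site is away from the feet of $\tau$, so the same dragging and the same short band can be used in $M'$. This gives a neighbor $M''$ of $M^\lambda$. If $N(M')=N(M)$, then $M''$ is a clean absorption of $M'$. If $N(M')<N(M)$, the cancellation at the feet of $\tau$ occurs in $M''$ too, so $M'$ is joined to $M^\lambda$ through low vertices.

By Lemma \ref{absorb}, such an arc exists unless $\tau$ joins two null arcs. Indeed, a null arc joined by $\tau$ to a non-null one has the level of an end of the latter. In the remaining case one of the two null arcs has a clean absorption, and we drag the whole small disc along its path. This amounts to clean pushes in both $M$ and $M'$. We may then assume that there is a good band $\tau'$ from one of the two arcs, disjoint from $\tau$. Now $M^{\tau'}\in\Phi(M)$ is adjacent to $M^{\tau,\tau'}\in\Phi(M')$.

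\subsection{The case of negative lengths}
Let $N>n$ and $r\le1$. Let $\alpha$ be a non-null arc such that at least two arcs $p,q$ have the opposite sign, and let $z$ be a point of $\alpha$ of non-integer level. Consider the horizontal bands from $z$ to arcs of the opposite sign. By \eqref{twist}, every lasso of the frame $\{p\},\{q\}$ contains one, up to isotopy. Flipping along one of them, or along two disjoint ones to different arcs, joins pieces of opposite signs and so decreases $N$. By Lemma \ref{lasso}, their flips lie in one low component $\Phi(\alpha,z)$.

This component does not depend on $z$, as one sees from disjoint horizontal bands joining $z$ to $p$ and $z'$ to $q$. It does not depend on $\alpha$ either, since for two such arcs we can choose disjoint bands touching four distinct arcs. Call it $\Phi(M)$. There are at least three non-null arcs, so in any pair of arcs of opposite signs one can serve as $\alpha$. Hence $\Phi(M)$ contains every low neighbor of $M$.

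If $M'$ is a push of $M$, a band which decreases $N$ and avoids both positions of the null arc gives low neighbors of $M$ and $M'$ which differ by a push. If $M^\tau$ is high, there are an arc $\alpha$ touched by $\tau$ and an untouched arc $\gamma$ of opposite signs, since otherwise all non-null arcs would have the same sign. A horizontal band from $\alpha$ to $\gamma$ at a non-integer level, disjoint from $\tau$, lowers the edge.

\subsection{The case of one null arc}
Finally let $N=n$ and $r=1$, so that the low vertices are the positive matchings. Let $\nu$ be the null arc of $M$. Let $O=M\setminus\nu$ be the positive matching of the set $F$ of the other roots, and put $m=m(F)$.

We call $M$ \emph{tame} if all its absorptions lie in one component $\Phi(M)$ of the positive graph. Tameness and $\Phi$ are clearly invariant under pushes. They are also invariant under flips of $O$ with positive result, because sites persist under such flips, as in Section \ref{sec:several}. Our main task is to prove that every $M$ is tame.

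Call a set of holes \emph{receptive} if every lasso at $\nu$ with this content contains a good band. By \eqref{twist}, the following are receptive:
\begin{itemize}
\item $\{\gamma\}$, for every arc $\gamma$, if $m>1$;
\item $\{\gamma\}$, if both ends of $\gamma$ have the color opposite to that of $\nu$;
\item $\{\gamma,k\}$, if $\gamma$ is an arc and $\ell(\gamma)\nmid2\ell(k)$.
\end{itemize}
Flipping along two disjoint good bands to different arcs gives a positive matching. So if $M$ has a frame of receptive sets, Lemma \ref{lasso} puts the flips along all good bands in one component $\varphi(M)$. To get tameness we must show that $\varphi$ is invariant under pushes.

For a band $\tau$ from $\nu$, let $M[\tau]$ be the push which drags $\nu$ along $\tau$ and across the arc at its end. Let $I(\tau)$ be the second interval of $\tau$, for a fixed branch of $u$ near $\nu$.

\begin{lemma}\label{cross}
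Suppose that every push $M_1$ of $M$ has a receptive frame, and that $O$ has an arc $\iota$ with the following property.
\begin{itemize}
\item[$(*)$] If $\tau_1,\tau_2$ are disjoint bands of $M_1$ from $\nu$ to $\iota$ and to another arc $\gamma$, and $I(\tau_1),I(\tau_2)$ overlap in a segment, then $\varphi(M_1[\tau_1])=\varphi(M_1[\tau_2])$.
\end{itemize}
Then, for each $M_1$ and each $s\notin\Z$, $\varphi(M_1[\tau])$ takes a single value $f_s$ on the bands with $s\in I(\tau)$. If $f_s$ is independent of $s$ for every $M_1$, then $M$ is tame. This is so if $m=1$, or if some length exceeds $2m$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lasso}, applied for each $\gamma$ to the bands ending on $\iota$ or $\gamma$, with the frame $\{\iota\},\{\gamma\}$. If $\tau$ is good, then $M_1^\tau$ is a flip of both $M_1$ and $M_1[\tau]$, so these have the same $\varphi$. Thus, if $f_s$ is independent of $s$, it equals $\varphi(M_1)$. Then $\varphi$ is invariant under all crossings and $M$ is tame.

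The value $f_s$ can only change at an integer $y$ which is interior to no $I(\tau)$. Suppose that there is such a $y$. By \eqref{twist}, the ends of each arc $\gamma$ have levels congruent to $y$ modulo $\ell(\gamma)$, and $\ell(\gamma)$ divides twice every length. So the least length is $m$, and all lengths are $m$ or $2m$. If $m=1$, each $\gamma$ has exactly $\ell(\gamma)$ ends with the parity of $y$. This gives $n$ roots of one color, against \eqref{hyp}.
\end{proof}

To check $(*)$, let $\tau$ be the band of $O$ obtained by joining $\tau_1$ and $\tau_2$. Let $M_2$ be the matching $O^\tau\cup\nu$, with $\nu$ inside the rectangle of the flip. It is a flip of both $M_1[\tau_1]$ and $M_1[\tau_2]$, in which $\nu$ lies just outside one or the other end of the rectangle. A good band of $M_1[\tau_i]$ to an arc other than $\iota,\gamma$, disjoint from $\tau$, is also a good band of $M_2$, and the two flips along it are adjacent. Hence each of the following conditions gives the conclusion of $(*)$.
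\begin{itemize}
\item[(i)] $M_2$ has a receptive frame, and each $M_1[\tau_i]$ has a receptive set containing neither $\iota$ nor $\gamma$.
\item[(ii)] $M_1[\tau_1]$ and $M_1[\tau_2]$ have good bands to two different arcs other than $\iota,\gamma$, disjoint from each other and from $\tau$.
\end{itemize}

\begin{proposition}\label{prim}
If $m=1$, then $M$ is tame. Moreover, flips of $O$ through positive matchings transform $M$ into a matching with a receptive frame.
\end{proposition}

\begin{proof}
Say that $\nu$ is red, and let $c$ be the number of blue roots. Since $m=1$, both colors occur in $F$. We call an arc red, blue or mixed according to its ends.

We may replace $O$ by any \emph{model}, that is, by a positive matching of $2d-2$ points with prescribed integer levels, total length $n$, $m=1$ and $c$ blue points. Indeed, Proposition \ref{dict} attaches polynomials of degree $2d-2$ to $O$ and to the model, and Theorem \ref{BG} joins them by a path of Pellian polynomials. Lifting this path and using Proposition \ref{dict} again, we see that the component of $O$ in its positive graph contains a copy of the model.

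The colors of this copy could be interchanged, but only if $c=d-1$. In that case the component also contains a matching with lengths $1,\dots,1,K$, where $K=n-d+2$ is odd. The braid $\prod_\gamma H_\gamma^{K/\ell(\gamma)}$ fixes this matching and translates all levels by $\pm K$. So it preserves the class and the component, and it interchanges the colors.

We now choose a model and verify the hypotheses of Lemma \ref{cross}. Notice that if $c\le4$, then $c=b$ and $a=2d-c$.

\emph{The case $c\ge5$.} Take $\min(c-4,\,2d-2-c)\ge1$ mixed arcs of length $1$, one of which is $\iota$, and let the other arcs be red or blue of length $2$. The total length is $\max(2d-c+2,\,c)\le n$, and we lengthen one blue arc to make it $n$. There are at least two blue arcs, and they give a receptive frame. A flip involving a mixed arc does not lower the number of blue arcs, so (i) holds.

\emph{The case $c=3,4$.} Take a blue arc $\delta$ of length $n-a$, a red arc $\kappa$ of length $4$, $c-2$ mixed arcs of length $1$, one of which is $\iota$, and $d-1-c$ red arcs of length $2$. There are two holes $k_1=\iota$ and $k_2$ of odd length, where $k_2=\infty$ if $c=3$. The frame $\{\delta\},\{k_1,\kappa\},\{\kappa,k_2\}$ is receptive, and one of $\{\delta\}$, $\{\kappa,k_2\}$ avoids $\iota$ and $\gamma$.

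If $\gamma\ne\kappa$, then $M_2$ still has a blue arc, the arc $\kappa$ and two holes of odd length. If $\gamma=\kappa$, the new lengths are $1,4$ or $2,3$. In the last event we get a receptive frame from $\delta$, the arc of length $3$ and two arcs of length at most $2$, which exist because $d\ge5$. So (i) holds.

\emph{The case $c=1,2$.} Take an arc $\delta$ of length $n-2d$ containing the blue roots, two red arcs $\kappa_1,\kappa_2$ of length $4$, and $d-4$ red arcs of length $2$, one of which is $\iota$. By \eqref{hyp}, $\ell(\delta)\ge4-c$.

If $c=1$, then $n$ and $\ell(\delta)\ge3$ are odd, and the frame
\[
\{\iota,\delta\},\{\delta,\kappa_1\},\{\kappa_1,\infty\},\{\infty,\kappa_2\}
\]
is receptive. If $c=2$, all lengths are even, so $u$ is single-valued modulo $4$ on $\C\setminus O$. We prescribe that the ends of $\kappa_1$ and those of $\kappa_2$ have different levels modulo $4$. Then, in each push of $M$, exactly one $\{\kappa_i\}$ is receptive, namely the one whose ends are not congruent to $\nu$ modulo $4$. Together with $\{\delta\}$ it forms a receptive frame.

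If $\gamma$ is red, the two intervals are nested and have a common end. The new arcs then have the same intervals as the old ones, and (i) holds. If $\gamma=\delta$, we check (ii) using $\kappa_1$ and $\kappa_2$. For $c=1$, choose disjoint bands to them. Make each one good in turn, by modifying it in a lasso of content $\{\kappa_i,\infty\}$ disjoint from $\tau$ and from the other band. For $c=2$, crossing an arc with an end of level $y$ changes the level $x$ of $\nu$ into $2y-x$. Modulo $4$ this is $x$ for the red arc $\iota$ and $x+2$ for the blue arc $\delta$. So the receptive $\kappa_i$ is different in $M_1[\tau_1]$ and $M_1[\tau_2]$, which gives (ii).
\end{proof}

\begin{proposition}\label{imprim}
If $m>1$, then $M$ is tame.
\end{proposition}

\begin{proof}
Every single arc is receptive, so (i) holds for any $\iota$. By Lemma \ref{cross} we may assume that all lengths are at most $2m$. We must show that $f_s$ does not change at an integer $y$ interior to no $I(\tau)$.

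Choose disjoint bands $\tau_1,\tau_2$ from $\nu$ to different arcs, such that $y$ is the right end of $I(\tau_1)$ and the left end of $I(\tau_2)$. Form $M_2$ as before. It now has a second null arc $\nu'$. Since $d\ge5$, there are two arcs of $O$ not touched by $\tau_1,\tau_2$. Choose disjoint good bands $\rho_1,\rho_2$ from $\nu$ to them, leaving the rectangle through its two ends, as in (ii).

The matchings $M_2^{\rho_1}$, $M_2^{\rho_1,\rho_2}$, $M_2^{\rho_2}$ have $\nu'$ as their only null arc, and are related by flips of positive arcs. Moreover $M_1[\tau_i]^{\rho_i}$ is a positive neighbor of $M_2^{\rho_i}$, hence one of its absorptions. So it is enough to prove that $M_2^{\rho_1}$ is tame.

Let $m'$ be the integer attached to $\nu'$ in the way $m$ is attached to $\nu$. Since $m(E)=1$, we have $\gcd(m,m')=1$. The length of the arc on which $\rho_2$ ends is divisible by $mm'$ and is at most $2m$. Hence either $m'=1$, or $m'=2$ and this length is $2m\ge6>2m'$. In both cases tameness has already been proved.
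\end{proof}

Thus $\Phi(M)$ is defined for every high vertex. Every low neighbor of $M$ is an absorption, so it lies in $\Phi(M)$. The only edges between high vertices which we have not treated are the flips $M^\tau$ where $\tau$ joins $\nu$ to an arc $\gamma$ at the level of an end $e$ of $\gamma$. In this case $m=1$.

Shrink $\nu$ and $\tau$ into a small disc about $e$. Flips of $O$ can be performed outside this disc, simultaneously in $M$ and $M^\tau$. So by Proposition \ref{prim} we may assume that $M$ has a receptive frame. Choose a lasso of this frame disjoint from $\tau$, with its foot on the piece of $\nu$ which belongs to the null arc of $M^\tau$. A good band $\tau'$ in it is good for both matchings. Then $M^{\tau'}\in\Phi(M)$ is adjacent to $M^{\tau,\tau'}\in\Phi(M^\tau)$.

This verifies the hypotheses of Lemma \ref{descent} at every height, so the positive graph is connected. Together with Propositions \ref{dict} and \ref{infinite} and Section \ref{sec:irr}, this proves Theorem \ref{main}. \qed

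\begin{proof}[Proof of Corollary \ref{mono}]
By Lemma \ref{local}, the Pellian locus with a given $n$ is smooth. The component of $\tilde\beta^{-1}(\chi)$ through the chosen lift is therefore a connected component of the preimage of $U$ in $\tilde S$, and the image of $\pi_1(U)$ is its stabilizer in the braid group. If the fiber is connected, this is the stabilizer of $\chi$. If \eqref{exc} holds, the braids $T^{2k}$ of Proposition \ref{infinite} fix $\chi$ and lie in distinct cosets of this image.
\end{proof}

\end{document}
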